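# A short proof of Mondal's theorem on intersections of finitely generated algebras, over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal proved that the intersection of two finitely generated normal subalgebras of $\mathbb C[x_1,\dots,x_n]$ is finitely generated if it has dimension at most two, and that there are counterexamples for every $n\ge3$. We give a counterexample whose verification needs only division with remainder. It works over every field, which answers a question of Mondal. We also shorten the proofs of the positive statements.

## 1. Introduction

Throughout, $k$ is a field. "Finitely generated" means finitely generated as a $k$-algebra, and "normal" means integrally closed in its field of fractions.

**Theorem.** *Let $R_1,R_2$ be finitely generated subalgebras of $k[x_1,\dots,x_n]$, and let $R=R_1\cap R_2$.*

1. *If $R$ has Krull dimension at most $1$, in particular if $n=1$, then $R$ is finitely generated.*
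2. *If $R_1,R_2$ are normal and $R$ has Krull dimension at most $2$, in particular if $n=2$, then $R$ is finitely generated.*
3. *For every $n\geq 3$ there are normal $R_1,R_2$ for which $R$ is not finitely generated.*

### Previous results

The theorem is due to Mondal [M, Theorem 1.5], whose main result is (3). He proved (3) in characteristic zero and left positive characteristic open [M, Remark-Question 1.6]. His proof uses key forms of valuations, finite generation criteria from the theory of compactifications of $\mathbb C^2$, and an integrality lemma for extensions of valuations. He deduced (1) from Zariski's finiteness theorem [Z], and (2) from that theorem together with a theorem of Schröer on normal surfaces [S]. Earlier, Bayer [B] had obtained intersections that are not finitely generated, for $n\ge32$, from Nagata's counterexample to Hilbert's fourteenth problem.

The closest elementary work is Kuroda's, on Hilbert's problem in three variables [K1, K2]. The ring in [K2, Lemma 2.1 and §4.1] is an intersection of two polynomial subrings of a Laurent polynomial ring. One can extract (3) in characteristic zero from it, although this is not stated there, and it is the simplest earlier route that I know. It uses a non-normal curve, differentiation, localization, and a recursive construction verified by Taylor's formula.

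### What is new

* Section 2 proves (3) with a new example. The only tool is division by one cubic polynomial, and the proof works over every field, including finite fields.
* Section 3 proves (1) without Zariski's theorem, and (2) without Schröer's theorem or any compactification. As in [M], Zariski's classical theorem is quoted for (2). It is the only input beyond textbook commutative algebra.

These two sections are the complete proof of the Theorem. Section 4 gives two by-products. An independent appendix reproves Mondal's finer statement about his own examples [M, Theorem 4.1] without key forms.

The general plan in Section 2 is to show that a ring is trivial modulo an ideal and yet contains a suitable infinite family. This plan goes back to Roberts [R] and Kuroda [K1, K2].

## 2. Proof of (3)

It suffices to treat $n=3$. In $P=k[x,y,z]$ put
$$f=x^3+xy+y^3,\qquad u=z,\qquad v=f-z,$$
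so that $u+v=f$, and define
$$A=k[x,\;u,\,uy,\dots,uy^5],\qquad B=k[y,\;v,\,vx,\dots,vx^5].$$
The involution $\sigma$ of $P$ given by $x\leftrightarrow y$, $u\leftrightarrow v$ exchanges $A$ and $B$.

The ring $A$ is spanned by the monomials $x^ay^bu^c$ of $P$ with $b\le5c$. Thus $A=P\cap k[x,y^{-1},uy^5]$ is an intersection of two polynomial rings. Hence $A$ is normal, and so is $B$.

We show that $R=A\cap B$ is not finitely generated. Let $I$ be the ideal $(u,v)=(z,f)$ of $P$.

**Step 1: $R\subseteq k+I$.**

Modulo $I$, an element of $R$ is congruent both to a polynomial $g(x)$ and to a polynomial $h(y)$. Then $f$ divides $g(x)-h(y)$. The lowest homogeneous part of a nonzero multiple of $f$ is divisible by $xy$, whereas no monomial of $g(x)-h(y)$ is. So $g(x)=h(y)$, and both are constant.

**Step 2: for every $g\in k[x,y]$, some element of $R$ is congruent to $uvg$ modulo $I^3$.**

Let $i\ge j\ge 0$ and $i\ge1$. Divide $g$ by $f$ as a polynomial in $y$:
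$$g=r+fq,\qquad \deg_y r\le2,\qquad \deg q\le\deg g-3 .$$
The bound on the total degree of $q$ holds because $y^3$ has maximal total degree in $f$. (Here $\deg 0=-\infty$.) Since $f=u+v$,
$$u^iv^jg\;=\;u^iv^jr\;+\;u^{i+1}v^jq\;+\;u^iv^{j+1}q. \tag{$*$}$$
The first term on the right, $u^i(f-u)^jr$, is divisible by $u^i$ and has $y$-degree at most $3j+2\le5i$. So it lies in $A$. By symmetry, if $j\ge i$ and $j\ge1$, division with respect to $x$ gives an identity $(*)$ whose first term on the right lies in $B$.

The ideal $I^3$ is spanned by the elements $u^iv^jg$ with $i+j\ge3$ and $g\in k[x,y]$. So $(*)$ and induction on $\deg g$ give
$$I^3=(A\cap I^3)+(B\cap I^3).$$

For $i=j=1$ both versions of $(*)$ apply. They give $a\in A$ and $b\in B$, both congruent to $uvg$ modulo $I^3$. Write $a-b=a'+b'$ with $a'\in A\cap I^3$ and $b'\in B\cap I^3$. Then $a-a'=b+b'$ is the required element of $R$.

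**Step 3: conclusion.**

In any element of $I^3=(z,f)^3$, the coefficient of $z^1$ is divisible by $f^2$. In $uvg=(zf-z^2)g$ this coefficient is $fg$. Hence $uvg\notin I^3$ for every nonzero $g\in k[x]$. By Step 2, the image of $R$ in $P/I^3$ is therefore infinite-dimensional over $k$.

Suppose $R$ had finitely many generators. By Step 1 we could subtract constants and take them in $I$. The image of $R$ in $P/I^3$ would then be spanned by the products of at most two generators, so it would be finite-dimensional. This is a contradiction. ∎

## 3. Proofs of (1) and (2)

Now let $P=k[x_1,\dots,x_n]$, $R=R_1\cap R_2$ and $L=\operatorname{Frac}R$. Clearly $\operatorname{tr.deg}_kL\le n$.

We also need the standard fact that $\operatorname{tr.deg}_kL\le\dim R$, whose proof we recall. Apply Noether normalization to the $L$-algebra $L\otimes_RP$ and clear denominators. This gives a nonzero $c\in R$ such that $P[1/c]$ is finite over a polynomial ring over $R[1/c]$. By the Artin–Tate lemma that polynomial ring is finitely generated, hence so is its quotient $R[1/c]$. Thus $\operatorname{tr.deg}_kL=\dim R[1/c]\le\dim R$.

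**Proof of (1).** We use the familiar reduction to one variable. We may assume that $R$ contains a nonconstant $r$. For large $N$, the homomorphism $\varphi:P\to k[t]$, $x_i\mapsto t^{N^i}$, sends $r$ to a nonconstant polynomial.

Since $\operatorname{tr.deg}_kL\le1$, every nonzero $s\in R$ satisfies an equation $\sum_i c_i(r)s^i=0$, where the $c_i$ are polynomials over $k$ and $c_0\ne0$. As $c_0(\varphi(r))\neq0$, we get $\varphi(s)\ne0$. So $R\cong\varphi(R)$.

Now $k[t]$ is a finite module over the Noetherian ring $k[\varphi(r)]$, hence so is its submodule $\varphi(R)$. Therefore $R$ is finitely generated. ∎

For (2) we use the following theorem.

**Zariski's theorem** ([Z]; see also [N]). *If $D$ is a finitely generated normal $k$-domain, and $L$ is a field with $k\subseteq L\subseteq\operatorname{Frac}D$ and $\operatorname{tr.deg}_kL\le2$, then $L\cap D$ is finitely generated.*

**Proof of (2).** We interpolate between the two rings. Write $R_1=k[a_1,\dots,a_l]$ and $R_2=k[b_1,\dots,b_m]$, and put
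$$C=k[\,t,\ (1-t)a_1,\dots,(1-t)a_l,\ tb_1,\dots,tb_m\,]\subseteq P[t].$$
The normalization $D$ of $C$ is finitely generated and lies in $P[t]$. By Zariski's theorem it suffices to show that $R=L\cap D$.

If $r\in R$, then $(1-t)^Nr$ and $t^Nr$ lie in $C$ for large $N$. Since $(1-t)^N$ and $t^N$ generate the unit ideal of $k[t]$, we get $r\in C\subseteq D$.

Conversely, let $s\in L\cap D$. Then $s\in L\cap P[t]\subseteq P$, and $s$ satisfies a monic equation over $C$. Setting $t=0$ gives a monic equation for $s$ over $R_1$. Since $s\in L\subseteq\operatorname{Frac}R_1$ and $R_1$ is normal, $s\in R_1$. Setting $t=1$ gives $s\in R_2$ in the same way. ∎

This completes the proof of the Theorem.

## 4. Two by-products

We return to the notation of Section 2.

Without normality, Mondal gave a counterexample for $n=2$ in characteristic zero, modifying an example of Gupta and van der Kallen [M, Example 1.3]. He left positive characteristic open here too.

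**Corollary 1.** *Over every field, $k[x,f,fy,fy^2]\cap k[y,f,fx,fx^2]$ is not finitely generated.*

*Proof.* The elements $1,y,y^2$ generate $k[x,y]$ as a $k[x,f]$-module. So the first ring is $k[x]+fk[x,y]$, and likewise the second is $k[y]+fk[x,y]$. By the argument of Step 1, their intersection is $k+fk[x,y]$. Its image in $k[x,y]/(f^2)$ is infinite-dimensional, and we conclude as in Step 3. ∎

The example also gives a three-variable counterexample to Hilbert's fourteenth problem. In characteristic zero the next statement is due to Kuroda [K2], and we borrow his use of an involution [K2, Proposition 4.1]. Totaro [T] gave counterexamples over every field in more variables. I know of no earlier three-variable counterexample in positive characteristic.

**Corollary 2.** *Over every field $k$ there is a field $L$ with $k\subset L\subset k(X,Y,Z)$ and $[k(X,Y,Z):L]=2$ such that $L\cap k[X,Y,Z]$ is not finitely generated.*

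*Proof.* The polynomial ring $Q=k[x,y^{-1},uy^5]$ has fraction field $k(x,y,z)$. Let $L$ be the fixed field of $\sigma$. We have
$$Q\cap\sigma Q\subseteq P[1/y]\cap P[1/x]=P.$$
Hence $Q\cap\sigma Q=A\cap B=R$, and $L\cap Q=R^\sigma$.

The ring $R$ is integral over $R^\sigma$, and the extension of fraction fields is finite. If $R^\sigma$ were finitely generated, finiteness of integral closure would make $R$ a finite $R^\sigma$-module. This contradicts Section 2. ∎

## Appendix. Mondal's examples without key forms

Nothing above depends on this appendix, and its notation is separate. We work over $\mathbb C$.

Let $p$ be an odd integer, and let $\rho=\omega_2/\omega_1$ with $\omega_1,\omega_2$ coprime positive integers. Let $q_1,\dots,q_m$ be integers with
$$0\le q_1<\dots<q_m=q<\rho\le p,$$
at least one of which is positive and even. Choose $a_j\ne0$ and put
$$f_+=x^p+\sum_j a_jx^{-q_j},\qquad f_-(x)=f_+(-x).$$
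For $g\in\mathbb C[x,y]$ and each sign, expand $g=\sum_j c_j(x)(y-f_\pm)^j$ with Laurent polynomials $c_j$, and set
$$\delta^\rho_\pm(g)=\max_j\,(\deg c_j-\rho j).$$
Let $R_\pm\subseteq\mathbb C[x,y,t]$ be spanned by the $gt^d$ with $d\ge0$ and $\omega_1\delta_\pm^\rho(g)\le d$. Write $R_+\cap R_-=\bigoplus_{d\ge0}\Delta_dt^d$.

**Proposition** ([M, Theorem 4.1]). *The rings $R_\pm$ are normal and finitely generated, but $R_+\cap R_-$ is not finitely generated. Moreover $\Delta_0=\mathbb C$. If $\rho<p$, every $\Delta_d$ is finite-dimensional. If $\rho=p$, some $\Delta_d$ is infinite-dimensional.*

*Proof.* **The rings $R_\pm$.** Consider the monomial valuation giving $x$, $y-f_\pm$, $t$ the values $-\omega_1$, $\omega_2$, $1$. Its valuation ring meets $\mathbb C[x,y,t]$ in $R_\pm$, so $R_\pm$ is normal.

For $0\le i\le q$, let $y_i$ be $x^i(y-f_\pm)$ with the negative powers of $x$ deleted. Then $\delta^\rho_\pm(y_i)<0$ and $y_q=x^q(y-f_\pm)$. Also $xy_i\in y_{i+1}+\mathbb C$ for $i<q$.

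By these last relations, $\mathbb C[x,y]=\mathbb C[x,y_0]$ is spanned by the monomials in $y_0,\dots,y_q$ together with the $x^ay_q^b$. The former have $\delta^\rho_\pm\le0$, and the latter are distinct monomials in $x$ and $y-f_\pm$. So $R_\pm$ is generated by the $y_i$ and the $x^ay_q^bt^d$ with $\omega_1(a+(q-\rho)b)\le d$. By Gordan's lemma, finitely many of these suffice.

**A strict lower bound.** Factor a nonconstant $g\in\mathbb C[x,y]$ as $c(x)\prod_{l=1}^n(y-\phi_l)$, where $n=\deg_yg$ and the $\phi_l$ are Puiseux series in $x^{-1}$. Weighted degrees add in products, so
$$\delta_\pm^\rho(g)=\deg c+\sum_l\max\{\deg(\phi_l-f_\pm),\,-\rho\}. \tag{A1}$$
We claim that
$$\delta_+^\rho(g)+\delta_-^\rho(g)>(p-\rho)n. \tag{A2}$$
Since $\deg(f_+-f_-)=p$, each root contributes at least $p-\rho$ to the left side. If equality held, $c$ would be constant, so $n\ge1$, and each $\phi_l$ would agree with $f_+$ or $f_-$ in all degrees above $-\rho$. For $q_j$ positive and even, $\sum_l\phi_l$ would then contain the term $na_jx^{-q_j}$. But this sum is a polynomial in $x$ when $c$ is constant. This proves (A2).

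Hence $\Delta_0=\mathbb C$. If $\rho<p$, then (A2) bounds $\deg_y$ on $\Delta_d$. Bounds on $\deg_yg$ and $\delta^\rho_+(g)$ also bound $\deg_xg$, so $\Delta_d$ is finite-dimensional.

**A dimension count.** Let $W=\{g:\delta^p_+(g)\le p,\ \delta^p_-(g)\le p\}$. The polynomials $\sum_{j=0}^{2N}b_j(x)y^j$ with $\deg b_j\le p(2N+1-j)$ form a space of dimension greater than $p(2N+1)(N+1)$.

In either expansion of such a polynomial, $\deg c_j\le p(2N+1-j)$. Membership in $W$ means $\deg c_j\le p(j+1)$ for all $j$ and both signs. This imposes at most
$$2\sum_{j=0}^{N-1}2p(N-j)=2pN(N+1)$$
linear conditions. Thus $\dim W>p(N+1)$ for every $N$. So $W$ is infinite-dimensional and contains elements of arbitrarily large $y$-degree. If $\rho=p$, then $W=\Delta_p$.

**Failure of finite generation.** Let $g\in W$ have $y$-degree $n\geq1$, and let $n_+$ of its roots satisfy $\deg(\phi_l-f_+)<-\rho$. Formula (A1), with $p$ in place of $\rho$, gives
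$$p\ge\delta_-^p(g)\ge pn_+-p(n-n_+).$$
So $n_+\le(n+1)/2$. By (A1) again,
$$\delta_+^\rho(g)\le\delta_+^p(g)+(p-\rho)n_+\le p+(p-\rho)(n+1)/2.$$
The same final bound holds for $\delta^\rho_-(g)$. Put $\theta=\omega_1(p-\rho)/2$. Then $R_+\cap R_-$ contains elements $gt^d$ with $\deg_yg$ arbitrarily large and $d-\theta\deg_yg$ bounded above.

By (A2), every nonconstant $gt^d\in R_+\cap R_-$ has $d>\theta\deg_yg$. Finitely many $t$-homogeneous generators would therefore all satisfy $d\ge(\theta+\varepsilon)\deg_yg$ for some $\varepsilon>0$. This inequality passes to products, and to sums of elements of the same $t$-degree. That contradicts the preceding paragraph. ∎
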